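\documentclass[10pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm-m}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{concl}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{hyp}[theorem]{Hypothesis}
\newtheorem{ntn}[theorem]{Notation}

\newcommand{\tfeq}{T_{\operatorname{feq}}}
\newcommand{\tsp}{T_{\operatorname{sp}}}
\newcommand{\tlf}{\trianglelefteq}
\newcommand{\mk}{\mathcal{K}}
\newcommand{\ma}{\mathcal{A}}
\newcommand{\de}{\mathcal{D}}
\newcommand{\ee}{\mathcal{E}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\mon}{\mathfrak{C}}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\rstr}{\upharpoonright}
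\newcommand{\vp}{\varphi}

\title{A simple theory which need not be below $T_{\mathrm{feq}}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a simple theory which, under instances of GCH, is incomparable with $\tfeq$ in the
interpretability order. So it is consistent that some simple theory is not below some non-simple theory.
\end{abstract}

\maketitle

Malliaris and Shelah \cite{MS} proved that in the interpretability order $\tlf^*$ a non-simple theory is never
below a simple one. They asked for the other half of the comparison: is each simple theory below each
non-simple theory? A positive answer would turn their theorem into a strict inequality between the two
classes. We show that under GCH the answer is negative.

\begin{thm-m}
There is a complete simple theory $\tsp$, in a finite relational language, with the following property.
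Let $\kappa$ be regular and uncountable with $2^\kappa = \kappa^+$. Then every complete countable theory which
interprets $\tsp$ and $\tfeq$ has a $\kappa$-saturated model in which the model of $\tfeq$ is
$\kappa^+$-saturated and the model of $\tsp$ is not.
\end{thm-m}

If there are arbitrarily large such $\kappa$, then $\tsp$ and $\tfeq$ are incomparable
(Conclusion \ref{c:final}). The theory $\tsp$ is built in ZFC. Cardinal arithmetic is used once, for
bookkeeping. We have not been able to remove it, and we do not settle the corresponding question for
Keisler's order.

The proof has two independent parts. In \S\ref{s:simple} we find a simple theory with a sparse definable graph
which nevertheless has a strong density Ramsey property. In \S\S\ref{s:mixing}--\ref{s:extend} we show that,
given such a graph, one can extend external functions to definable ones while keeping a fixed independent set
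outside every definable independent set.

\setcounter{tocdepth}{1}
\tableofcontents

\section{What was known about the question?} \label{s:known}

The order $\tlf^*$ is due to Shelah \cite{Sh}. We use the conventions of \cite{MS}. Theories being compared are
complete and countable, and an interpreted model has a definable set as its universe.

\begin{defn}
Let $\theta$ be infinite or $1$, where all models count as $1$-saturated. Write
$T_0 \tlf^*_{\lambda,\theta} T_1$ if some complete countable $T_*$ interprets $T_0$ and $T_1$ in such a way that,
in any $\theta$-saturated model of $T_*$, $\lambda$-saturation of the model of $T_1$ implies
$\lambda$-saturation of the model of $T_0$. Write $T_0 \tlf^*_\theta T_1$ if this holds for all
sufficiently large regular $\lambda$.
\end{defn}

\begin{defn}
$\tfeq$ is the model completion of the theory saying that $O$ and $Q$ partition the universe and that
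$\sim_z$ is an equivalence relation on $O$ for each $z \in Q$. It has quantifier elimination and is not
simple.\footnote{A variant with selector functions is used in \cite{MS}. By Fact \ref{f:known}(2) that variant
is below this one, so Conclusion \ref{c:final} applies to it as well.}
\end{defn}

\begin{fact} \label{f:known} \emph{ }
\begin{enumerate}
\item If $T_0$ is simple and $T_1$ is not, then $T_1 \tlf^*_\theta T_0$ fails for $\theta = 1$
\cite[\S 7]{MS} and for $\theta = \aleph_1$ \cite{U}.
\item Among the non-simple theories, the version of $\tfeq$ used in \cite{MS} is $\tlf^*_1$-least
\cite[\S 6]{MS}.
\end{enumerate}
\end{fact}

Our question is Problem 3 of \cite[\S 10]{MS}. In Keisler's order, some families of simple theories are known to
lie below $\tfeq$ \cite[Corollary 4.6]{MS3}, and the case of the generic clique-free hypergraphs is posed in
\cite[Question 8.1]{MS2}.

The closest earlier work is that of D\v{z}amonja and Shelah \cite{DS} and of Shelah and Usvyatsov \cite{SU}.
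Under instances of GCH they showed that $\tfeq$, and indeed any theory without $SOP_2$, is not
$\tlf^*$-maximal. There the unsaturated reduct is a tree; here it is simple. From \cite{DS} we take the
general plan of preserving an omitted type along a long chain of models, each filtered by small submodels.

Three other ingredients have precedents. The connection between $\tfeq$ and extending external maps to
internal ones comes from Malliaris \cite{Ma}. Gluing graphs along a hypergraph of large girth is a method of
Ne\v{s}et\v{r}il and R\"odl \cite{NR}, resting on Erd\H{o}s and Hajnal \cite{EH}. Showing that a sparse graph
is tame by presenting it as a reduct of an oriented structure with trivial forking is an idea of Evans
\cite{Ev}.

\section{Host classes} \label{s:host}

Graphs are undirected and have no loops. An \emph{embedding} is an isomorphism onto an induced subgraph.

\begin{defn} \label{d:host}
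Let $\mk$ be a class of finite graphs, closed under isomorphism. Suppose some embeddings between its members are
designated as \emph{strong}, that isomorphisms are strong, and that strong embeddings compose.
A \emph{pattern} is a graph $D \in \mk$ with strong embeddings $d_i : A_i \to D$ ($i<n$, where $n \geq 2$) whose
images are pairwise disjoint. Call $\mk$ a \emph{host class} if:
\begin{enumerate}
\item[(K1)] The empty graph, the point and the edge are in $\mk$. Each map $\emptyset \to A$ is strong, and so
are both maps from the point to the edge.
\item[(K2)] $\mk$ and its strong embeddings are closed under finite disjoint unions.
\item[(K3)] For each pattern $(d_i : A_i \to D)_{i<n}$, each $X \in \mk$ and each $\epsilon > 0$, there are
$H \in \mk$, a finite $W \neq \emptyset$, and strong embeddings $e_w : X \to H$ ($w \in W$) with pairwise
disjoint images, such that the following holds. Whenever $W' \subseteq W$, $|W'| \geq \epsilon|W|$, and
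$s_i : A_i \to X$ ($i<n$) are strong, there are distinct $w_0, \dots, w_{n-1} \in W'$ and a strong
$t : D \to H$ with
\[ t d_i = e_{w_i} s_i \quad (i<n). \]
\end{enumerate}
\end{defn}

By (K1) and (K2), the inclusion of a summand in a disjoint union is strong.

\begin{defn} \label{d:carry}
A complete theory \emph{carries} $\mk$ if it defines a graph $(V,E)$ and has a formula $\vp(x,y)$ such that in
its models:
\begin{enumerate}[(a)]
\item every member of $\mk$ embeds in $(V,E)$;
\item for finite $I \subseteq V$, the set $\{\vp(x,b) : b \in I\}$ is consistent if and only if $I$ contains no edge.
\end{enumerate}
\end{defn}

We now describe the graphs which will serve as $H$. Fix embeddings $d_i : A_i \to D$ ($i<n$) of finite graphs
with disjoint images, a finite graph $X$, and a nonempty set $S$ of tuples $(s_i : A_i \to X)_{i<n}$ of embeddings.

\begin{defn}
A \emph{plan} $\Gamma$ consists of sets $W$ and $L$ and, for each $l \in L$, a tuple $(w^l_i)_{i<n}$ of distinct
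elements of $W$ and a label $(s^l_i)_{i<n} \in S$. Its \emph{incidence graph} joins each $l$ to the $w^l_i$, and
its \emph{girth} is the girth of this graph. A finite plan is \emph{$\epsilon$-dense} if each $W' \subseteq W$ with
$|W'| \geq \epsilon |W|$ contains a tuple of every label.

To form the graph $H(\Gamma)$, take disjoint copies $X_w = e_w(X)$ of $X$ for $w \in W$. For each $l \in L$ add a
copy $D_l = t_l(D)$ of $D$ with $t_l d_i = e_{w^l_i} s^l_i$ for $i<n$, all of whose other vertices are new. The
$X_w$ and $D_l$ are the \emph{pieces}, and the edges of $H(\Gamma)$ are the edges of the pieces.
\end{defn}

\begin{fact}[cf.\ \cite{EH}] \label{f:girth}
For each $\epsilon > 0$ there are finite $\epsilon$-dense plans of arbitrarily large girth.
\end{fact}

\begin{proof}
Fix $r$, let $|W| = N$ be large, and choose $m = \lceil N^{1+1/(2r)} \rceil$ tuples of each label independently at
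random. Since $m/N \to \infty$, Chernoff's bound and a union bound show that, with probability tending to $1$,
each $W'$ of size at least $\epsilon N$ contains at least $\epsilon^n m/4$ tuples of each label. The expected number
of cycles of length at most $2r$ in the incidence graph is $O((m/N)^r) = O(N^{1/2})$. Delete one tuple from each
such cycle.
\end{proof}

\begin{obs} \label{o:pieces}
Let $\Gamma$ be a plan, possibly infinite, of girth greater than $4$.
\begin{enumerate}
\item The maps $e_w$ and $t_l$ are embeddings.
\item Suppose the incidence graph is a forest. Choose a root in each component, and well-order the pieces so that
each comes after its parent. Then a root is disjoint from all earlier pieces. Any other piece meets the union of the
earlier pieces exactly in its intersection with its parent, which has the form
$t_l d_i(A_i) = e_{w^l_i} s^l_i(A_i)$.
\end{enumerate}
\end{obs}

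\begin{proof}
(1) If $D_l$ meets $X_w$, their intersection is a copy of some $A_i$, on which they have the same edges. By the
girth assumption, two distinct $D_l$'s can meet only inside a single $X_w$. So any two pieces have the same
edges on their intersection.

(2) A vertex lying in several pieces lies in some $X_w$, and the other pieces containing it are neighbors of
$X_w$ in the forest. So the pieces containing a given vertex form a subtree, and each of them except the first
has its parent in that subtree.
\end{proof}

\section{A simple theory can carry a host class} \label{s:simple}

\begin{theorem} \label{t:simple}
Some complete simple theory $\tsp$ in a finite relational language carries a host class.
\end{theorem}

We obtain $\tsp$ as a limit. Each approximation is the theory of a graph freely generated by finitely many
operations, together with generic independent sets, and is easily seen to be simple. A graph $H(\Gamma)$ of very
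large girth can be added to the operations while changing the theory as little as we wish. Since simplicity is
guaranteed by countably many sentences, it survives in a sufficiently fast limit.

\begin{defn}
An \emph{operation} $o$ is a finite graph whose vertices are divided into \emph{inputs} and \emph{outputs}, with at
least one output and no edge between two inputs. To \emph{apply} $o$ to a graph, map the inputs to arbitrary
vertices, not necessarily distinct, add a new vertex for each output, and add the images of the edges of $o$.

A \emph{stock} is a finite set $\ma$ of operations which includes $o_0$ (no input, one output) and $o_1$ (one input
and one output, adjacent). Let $\mk_\ma$ be the class of graphs obtained from $\emptyset$ by finitely many applications
of members of $\ma$. An embedding $A \to B$ between members of $\mk_\ma$ is \emph{$\ma$-strong} if $B$ is obtained in
this way from the image of $A$.
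\end{defn}

Operations have no preconditions and add no edges between old vertices. So $\ma$-strong embeddings compose, and
$\mk_\ma$ satisfies (K1) and (K2).

\begin{defn} \label{d:tplus}
The language of $T^+_\ma$ has unary predicates $V$, $P$ and $Z_o$ ($o \in \ma$), binary relations $E$ and $R$, and
unary functions $\rho$ and $\pi_{o,u}$ ($o \in \ma$, $u \in o$). Elements of $Z_o$ are called \emph{cells of kind $o$}.
Functions are the identity outside their stated domains. The axioms are:
\begin{enumerate}
\item The unary predicates partition the universe, and $\pi_{o,u} : Z_o \to V$. Every $v \in V$ equals
$\pi_{o,u}(z)$ for exactly one triple $(o,u,z)$ with $z \in Z_o$ and $u$ an output, and then $\rho(v) = z$. We call
$\pi_{o,u}(z)$ an input or an output of $z$ according to what $u$ is.
\item The relation ``some input of $z$ is an output of $z'$'' has no directed cycles of any finite length $\geq 1$.
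\item $E$ is a graph on $V$. Its edges are the pairs $\{\pi_{o,u}(z), \pi_{o,u'}(z)\}$ where $z \in Z_o$ and $\{u,u'\}$ is
an edge of $o$.
\item $R \subseteq P \times V$, and no set $R(x,-)$ contains an edge.
\item Let $o \in \ma$, let $v$ map the inputs of $o$ into $V$, and let $x_j \in P$ ($j<m$) be distinct. Let $I_j$ be sets
of outputs such that no $I_j \cup \{u : R(x_j, v(u))\}$ contains an edge of $o$. Then there are infinitely many
$z \in Z_o$, with inputs given by $v$, such that $R(x_j, \pi_{o,u}(z)) \Leftrightarrow u \in I_j$ for all $j<m$ and all outputs $u$.
\item If $I, I' \subseteq V$ are finite and disjoint and $I$ contains no edge, then for infinitely many $x \in P$ the set
$R(x,-)$ contains $I$ and misses $I'$.
\end{enumerate}
\end{defn}

The cell $z$ in (3) is the $\rho$-image of an endpoint. So $E$ is quantifier-free definable from the functions and unary
predicates, and every edge lies in the substructure generated by one of its endpoints. Axioms (1)--(4) are therefore
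universal, and they hold in a structure as soon as they hold in its two-generated substructures. In a model of
(1)--(4) we can adjoin a new witness to any instance of (5) or (6), so $T^+_\ma$ is consistent.

\begin{lemma} \label{l:stock}
$T^+_\ma$ is complete and simple, and each member of $\mk_\ma$ embeds in the graph of any of its models.
\end{lemma}

\begin{proof}
Let $A \subseteq B$ satisfy (1)--(4), where $A$ may be empty, and let $M \supseteq A$ be a $(|B|+\aleph_0)^+$-saturated
model of $T^+_\ma$. We show that $B$ embeds in $M$ over $A$. An injection preserving the unary predicates, the
$\pi$'s, $R$ and $\neg R$ is an embedding, by (1) and (3). So by compactness it suffices to define such an injection
on a finite $B_0 \subseteq B$ closed under the $\pi$'s, fixing $B_0 \cap A$.

First use (6) to place the elements of $(B_0 \setminus A) \cap P$, correctly related to the vertices in $B_0 \cap A$.
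Next use (5) for $o_0$ to place the vertices $v \in B_0 \setminus A$ with $\rho(v) \notin B_0$, correctly related to
$B_0 \cap P$. By (2), the cells in $B_0 \setminus A$ can be listed so that each input of a cell has been placed already or
is an output of an earlier cell. Place them in this order, with their outputs, using (5); its hypothesis holds by (3)
and (4) in $B$. There are infinitely many choices at each step, so we can keep the map injective.

Thus $T^+_\ma$ has quantifier elimination and is complete. A construction of a member of $\mk_\ma$ gives a finite model of
(1)--(4), which proves the last assertion.

For simplicity we use the Kim--Pillay theorem \cite{KP}: a complete theory is simple if it has an invariant, symmetric,
fully transitive independence relation with finite character, local character, extension, and the independence
theorem over models. Write $\langle A \rangle$ for the generated substructure. Call $A$ and $B$ independent over $C$ if
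$\langle A \rangle \cap \langle B \rangle \subseteq \langle C \rangle$. All functions are unary, so
$\langle A \cup B \rangle = \langle A \rangle \cup \langle B \rangle$. All the properties except the last two follow at once.
Extension holds because the disjoint amalgam of two models of (1)--(4) over a substructure, with no new relations, again
satisfies (1)--(4).

In the independence theorem over $M$ we are given three structures $A$, $B$, $C$ which meet pairwise in $M$, and compatible
models of (1)--(4) on $A \cup B$, $A \cup C$ and $B \cup C$. These determine a structure on $A \cup B \cup C$. Each of its
two-generated substructures lies in one of the three unions, so it satisfies (1)--(4). Embedding it in the monster model
over $A \cup B$ gives the required realization.
\end{proof}

\begin{ntn}
$T_\ma$ is the theory of $(V \cup P; V, P, E, R)$ in a model of $T^+_\ma$. It is complete and simple, and its language does
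not depend on $\ma$.
\end{ntn}

For an induced subgraph $F \subsetneq H$, let $H/F$ be the operation whose inputs are the vertices of $F$, whose outputs are
the remaining vertices of $H$, and whose edges are the edges of $H$ not inside $F$.

\begin{lemma} \label{l:close}
Let $\ma$ be a stock, $\sigma \in T_\ma$, $(d_i : A_i \to D)_{i<n}$ a pattern of $\mk_\ma$, $X \in \mk_\ma$ and $\epsilon > 0$.
There is a stock $\ma' \supseteq \ma$ such that $\sigma \in T_{\ma'}$, and such that $\mk_{\ma'}$ satisfies this instance of
\emph{(K3)} for all $\ma$-strong choices of the $s_i$.
\end{lemma}

\begin{proof}
Let $S$ be the set of tuples of $\ma$-strong embeddings $s_i : A_i \to X$. If $S$ is empty, take $\ma' = \ma$ and $H = X$.
Otherwise choose $\epsilon$-dense plans $\Gamma_j$ of girth greater than $j+4$, for $j<\omega$. Put $H_j = H(\Gamma_j)$ and
\[ \ma_j = \ma \cup \{ H_j/F : F \text{ a piece of } H_j,\ F \neq H_j \}. \]
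Then $H_j \in \mk_{\ma_j}$ and all its pieces are $\ma_j$-strong in it, so it is as required in (K3). It remains to find $j$
with $\sigma \in T_{\ma_j}$. Take $M_j \models T^+_{\ma_j}$, and let $M$ be a nonprincipal ultraproduct of the corresponding
models of $T_{\ma_j}$. We will equip $M$ with cells making it a model of $T^+_\ma$. Then $M \models \sigma$, and
{\L}o\'s's theorem finishes the proof.

Start with the ultraproduct of the sets of cells. Call one of its elements \emph{small} if almost all its coordinates have
kind in $\ma$. As $\ma$ is finite, a small cell has a well defined kind. Any other cell $z$ is \emph{large}: almost all its
coordinates have a kind $H_j/F_j$. Let $\Gamma$ be the ultraproduct of the $\Gamma_j$. Since $X$, $D$ and $S$ are fixed and
finite, the ultraproduct of the $H_j$ is $H = H(\Gamma)$, and the $F_j$ give a piece $F$ of $H$. So $z$ comes with a map
$\pi_z : H \to V^M$ which is injective on $H \setminus F$. Its inputs are $\pi_z(F)$ and its outputs are $\pi_z(H \setminus F)$.
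By {\L}o\'s's theorem, the outputs of the small and large cells partition $V^M$, these cells account for exactly the edges
of $M$, and they form no finite cycle in the sense of (2).

The incidence graph of $\Gamma$ is a forest. For each large $z$, apply Observation \ref{o:pieces}(2) with $F$ as a root and as
the first piece. Each later piece is attached along an $\ma$-strong subgraph of itself, possibly empty. Hence $H$ is built
from $F$ by a well-ordered sequence of applications of operations from $\ma$. Discard $z$, and introduce one cell for each of
these applications, with inputs and outputs transported by $\pi_z$.

Together the new cells have the same outputs as $z$ and contribute the same edges. So after all large cells are replaced,
(1) and (3) hold for $\ma$. For (2), each step of a cycle either moves to an earlier application inside one large cell, or
gives a step between the original cells. The steps cannot all be of the first sort, so a cycle would give a cycle of
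original cells, which is impossible. Axioms (4) and (6) hold by {\L}o\'s's theorem, and (5) is witnessed by small cells, all
of which were kept.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:simple}]
We choose stocks $\ma_0 \subseteq \ma_1 \subseteq \cdots$ and sentences $\sigma_m \in T_{\ma_m}$ with
$\sigma_{m+1} \vdash \sigma_m$. At each step we attend to one of the following countably many tasks, and each task is visited
infinitely often.
\begin{enumerate}[(i)]
\item For a sentence: add to $\sigma_m$ whichever of it and its negation belongs to $T_{\ma_m}$.
\item For a formula $\psi(\bar{x},\bar{y})$ and $k \geq 2$: by simplicity and compactness, $T_{\ma_m}$ contains a sentence
saying that $\psi$ has no configuration for the $k$-tree property of some particular finite height and branching. Add it.
\item For a finite graph $A$: if $A \in \mk_{\ma_m}$, add the sentence saying that $A$ embeds in $(V,E)$.
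\item For embeddings $(d_i : A_i \to D)_{i<n}$, a finite graph $X$ and a rational $\epsilon > 0$: if the $d_i$ form a pattern of
$\mk_{\ma_m}$ and $X \in \mk_{\ma_m}$, obtain $\ma_{m+1}$ from Lemma \ref{l:close} with $\sigma = \sigma_m$.
\end{enumerate}
Let $\tsp$ be axiomatized by the $\sigma_m$. It is complete by (i) and simple by (ii).

Let $\mk = \bigcup_m \mk_{\ma_m}$, and call an embedding strong if it is $\ma_m$-strong for some $m$. Then (K1) and (K2) hold.
There are only finitely many embeddings $A_i \to X$, so the strong ones are all $\ma_m$-strong for large $m$; hence (iv) gives
(K3). Condition \ref{d:carry}(a) holds by (iii). Finally, a sentence belonging to every $T_{\ma_m}$ belongs to $\tsp$, by (i).
So axioms (4) and (6) give \ref{d:carry}(b) with $\vp = R$.
\end{proof}

\section{Mixing classes and systems} \label{s:mixing}

We turn to the construction of models. Simplicity plays no further role.

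\begin{hyp} \label{h:main}
In this section and the next:
\begin{enumerate}
\item $\kappa$ is regular and uncountable, and $\mk$ is a host class.
\item $T_*$ is a complete countable theory with Skolem functions which carries $\mk$ via $(V,E)$ and $\vp$. We work in a
sufficiently saturated and strongly homogeneous $\mon \models T_*$, and $\Sk(B)$ is the Skolem hull of $B$.
\item A ternary relation of $T_*$ associates with each $g \in \mon$ a partial function on $\mon$, also written $g$, and
every finite partial function on $\mon$ is contained in some such $g$.
\end{enumerate}
\end{hyp}

For $A \in \mk$ we regard a map $a : A \to \mon$ as a tuple indexed by $A$. If $a'$ is a map on $A'$, then $a \sqcup a'$ is the
evident map on $A \sqcup A'$.

\begin{defn}
A \emph{class over $B$} is a collection $\de$ of maps $a : A \to \mon$, for $A \in \mk$, such that
\begin{enumerate}[(a)]
\item for each $A$, the members of $\de$ with domain $A$ form a set type-definable over $B$;
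\item if $a \in \de$ and $s$ is a strong embedding into the domain of $a$, then $as \in \de$.
\end{enumerate}
It is \emph{mixing} if for every pattern $(d_i : A_i \to D)_{i<n}$ and all $a_i \in \de$ on $A_i$, there is $a \in \de$ on $D$ with
$a d_i \equiv_B a_i$ for all $i<n$.
\end{defn}

For $B_0 \subseteq B$, let $\de|B_0$ consist of the conjugates over $B_0$ of members of $\de$. This is a class over $B_0$, and it is
mixing if $\de$ is.

\begin{defn}
A \emph{test on $A$ over $B$} is a set $\Pi$ of maps $A \to \mon$ which is type-definable over $B$. A class \emph{passes} $\Pi$ if it
meets $\Pi$. A family of tests is \emph{closed} if it is nonempty and, for every pattern $(d_i : A_i \to D)_{i<n}$ and all tests
$\Pi_i$ on $A_i$ in the family, it contains a test $\Pi$ on $D$ such that $a d_i \in \Pi_i$ for all $a \in \Pi$ and $i<n$.
\end{defn}

\begin{lemma} \label{l:minimal}
If a class over $B$ passes all the tests in a closed family of tests over $B$, then some mixing subclass over $B$ does too.
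\end{lemma}

\begin{proof}
By compactness and Zorn's lemma there is a minimal subclass $\ee$ over $B$ which passes all the tests. Fix a pattern
$(d_i : A_i \to D)_{i<n}$, maps $a_i \in \ee$ on $A_i$, and formulas $\psi_i \in \tp(a_i/B)$. By compactness it suffices to find
$a \in \ee$ on $D$ with $\psi_i(a d_i)$ for all $i$.

Let $\ee^i$ consist of those $a \in \ee$ such that $\neg\psi_i(as)$ holds for every strong embedding $s$ of $A_i$ into the domain of $a$.
This is a class over $B$ which omits $a_i$, so it fails some test. Applying closedness to a disjoint union, we get a single test
$\Pi$, on some $X$, which all the $\ee^i$ fail. Thus for each $x \in \ee \cap \Pi$ there are strong $s_i : A_i \to X$ with
$\psi_i(x s_i)$ for all $i$.

Let $r \geq 1$ be the number of tuples of strong embeddings $(s_i : A_i \to X)_{i<n}$. Take $H$ and $(e_w)_{w \in W}$ from (K3) with
$\epsilon = 1/r$. The $e_w$ form a pattern. So, by closedness and the choice of $\ee$, there is $y \in \ee$ on $H$ with
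$y e_w \in \Pi$ for all $w$. Some single tuple $(s_i)$ works for at least $|W|/r$ of the maps $y e_w$. Now (K3) gives a strong
$t : D \to H$ with $t d_i = e_{w_i} s_i$, where each $w_i$ is one of these $w$. Take $a = yt$.
\end{proof}

Given a sequence $\langle b_\alpha : \alpha < \kappa \rangle$ and a finite $u \subseteq \kappa$, let $b_u$ be the map
$\alpha \mapsto b_\alpha$ on the edgeless graph $u$. The next definition is the invariant of our construction.

\begin{defn} \label{d:system}
Let the $b_\alpha$ ($\alpha<\kappa$) be distinct, and let $Y$ contain them all. A \emph{system on $Y$} assigns to each finite
$c \subseteq Y$ an ordinal $\gamma(c) < \kappa$ and a nonempty mixing class $\de(c)$ over $c$, so that:
\begin{enumerate}
\item[(S1)] every member of $\de(\emptyset)$ is an embedding into $(V,E)$;
\item[(S2)] if $c \subseteq c'$, $u \subseteq \kappa \setminus \gamma(c)$ is finite, $\{b_\alpha : \alpha \in u\} \subseteq c'$, and
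$a \in \de(c')$, then $b_u \sqcup a \in \de(c)$.
\end{enumerate}
\end{defn}

A nonempty class contains the empty map. So (S2) gives $b_u \in \de(c)$ for all finite $u \subseteq \kappa \setminus \gamma(c)$. Taking
$u = \emptyset$ gives $\de(c') \subseteq \de(c)$ for $c \subseteq c'$. Note also that the union of an increasing chain of systems is a system.

\begin{claim} \label{c:omit}
If there is a system on $Y$, then $\Sk(Y)$ omits $\{\vp(x,b_\alpha) : \alpha < \kappa\}$.
\end{claim}

\begin{proof}
Suppose $x \in \Sk(c)$ realizes it, where $c \subseteq Y$ is finite. Choose $\alpha \geq \gamma(c)$. Then $b_{\{\alpha\}} \in \de(c)$. By (K1)
and mixing, $\de(c)$ contains a map on the edge both of whose values have the type of $b_\alpha$ over $c$. Both values satisfy
$\vp(x,-)$, and they are adjacent by (S1). This contradicts \ref{d:carry}(b).
\end{proof}

\begin{claim} \label{c:start}
There are distinct, pairwise non-adjacent $b_\alpha \in V$ $(\alpha<\kappa)$ and a system on $\{b_\alpha : \alpha < \kappa\}$.
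\end{claim}

\begin{proof}
Call a class \emph{full} if it has a member on every $A \in \mk$. The tests ``all maps on $A$'' form a closed family, so by
Lemma \ref{l:minimal} every full class has a full mixing subclass. We choose the $b_\alpha$ together with a decreasing sequence of full
mixing classes $\ee_\alpha$ over $\{b_\beta : \beta<\alpha\}$.

Choose $\ee_0$ inside the class of embeddings into $(V,E)$. At a limit, choose $\ee_\alpha$ inside the intersection of the earlier classes,
which is full by compactness. Given $\ee_\alpha$, fullness, (K2) and compactness provide $b_\alpha$ such that the class
$\{a : b_{\{\alpha\}} \sqcup a \in \ee_\alpha\}$ is full. Choose $\ee_{\alpha+1}$ inside it.

By induction on $|u|$, if $\alpha \leq \beta$, $u \subseteq [\alpha,\beta)$ is finite and $a \in \ee_\beta$, then
$b_u \sqcup a \in \ee_\alpha$. In particular every $b_u$ is in $\ee_0$, so the $b_\alpha$ are distinct and non-adjacent. Let $\gamma(c)$ be
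least such that $c \subseteq \{b_\beta : \beta < \gamma(c)\}$, and put $\de(c) = \ee_{\gamma(c)}|c$. The first sentence of this paragraph
gives (S2).
\end{proof}

The sequence $\langle b_\alpha : \alpha<\kappa \rangle$ is fixed from now on.

\section{Systems survive the extension of functions} \label{s:extend}

\begin{lemma} \label{l:extend}
Suppose $|Y| = \kappa$, a system on $Y$ is given, and $M = \Sk(Y)$.
\begin{enumerate}
\item For every partial function $f$ from $M$ to $M$, there is $g \in \mon$ with $f \subseteq g$ such that the system extends to $Y \cup \{g\}$.
\item Every $1$-type over a subset of $M$ of size $<\kappa$ has a realization $g$ such that the system extends to $Y \cup \{g\}$.
\end{enumerate}
\end{lemma}

The proof occupies this section. To get mixing classes over $g$, we make $g$ contain many conjugates of each finite part of $f$, so
these conjugates must have disjoint domains. Claim \ref{c:lower} produces disjoint conjugates by reflection. Claim \ref{c:closed}
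uses the density in (K3) to keep them disjoint when they are arranged in a pattern.

Fix $f$. For a large $\chi$, choose an unbounded $C \subseteq \kappa$ and an increasing chain of models
$\mathfrak{N}_\delta \prec (\mathcal{H}(\chi),\in)$ for $\delta \in C$. We ask that $|\mathfrak{N}_\delta| < \kappa$, that
$\mathfrak{N}_\delta \cap \kappa = \delta$, and that $\mon$, $\mk$, $Y$, $f$, the sequence of the $b_\alpha$ and the system are elements of
each $\mathfrak{N}_\delta$. Put
\[ Y_\delta = Y \cap \mathfrak{N}_\delta, \qquad M_\delta = M \cap \mathfrak{N}_\delta = \Sk(Y_\delta), \qquad
\de_\delta = \bigcap \{\de(c) : c \subseteq Y_\delta \text{ finite}\}. \]
Then $Y = \bigcup_\delta Y_\delta$, each $M_\delta$ is closed under $f$, and $b_\alpha \in Y_\delta$ exactly when $\alpha<\delta$. Also
$\gamma(c) < \delta$ for finite $c \subseteq Y_\delta$. The intersection defining $\de_\delta$ is directed, so by compactness $\de_\delta$ is a
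nonempty mixing class over $M_\delta$.

We treat a finite partial function as a tuple of pairs, so that it has a type and conjugates.

\begin{defn}
Let $a$ be a map on a member of $\mk$ and let $h$ be a finite partial function on $\mon$. The pair $(a,h)$ is \emph{free at $\delta$} if
for every $N<\omega$ it has conjugates $(a_l,h_l)$ over $M_\delta$, for $l<N$, such that the sets $\dom(h_l)$ are pairwise disjoint and
$\bigsqcup_{l<N} a_l \in \de_\delta$.
\end{defn}

If $(a,h)$ is free at $\delta$, then $a \in \de_\delta$ and $\dom(h) \cap M_\delta = \emptyset$. The pair $(\emptyset,\emptyset)$ is free at every $\delta$.

\begin{claim} \label{c:closed}
Let $(d_i : A_i \to D)_{i<n}$ be a pattern, and let $(a_i,h_i)$ be free at $\delta$, with $a_i$ on $A_i$. Then there are a pair $(a,h)$ free
at $\delta$, with $a$ on $D$, and subfunctions $h'_i \subseteq h$, such that $(a d_i, h'_i) \equiv_{M_\delta} (a_i,h_i)$ for $i<n$.
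\end{claim}

\begin{proof}
All conjugates in this proof are over $M_\delta$. We first prove:
\begin{enumerate}
\item[$(\dagger)$] There are $a \in \de_\delta$ on $D$ and functions $h'_i$ with pairwise disjoint domains such that
$(a d_i,h'_i) \equiv_{M_\delta} (a_i,h_i)$ for $i<n$.
\end{enumerate}
For each $i$, take $N > \sum_j |h_j|$ conjugates of $(a_i,h_i)$ as in the definition of freeness. By mixing, we can move each of these $n$
families by an automorphism so that the disjoint union of all $nN$ maps is in $\de_\delta$. Choose one pair from each family in turn,
avoiding the domains of the functions already chosen. So we may assume that the sets $\dom(h_i)$ are pairwise disjoint and that
$x = \bigsqcup_i a_i$ is in $\de_\delta$.

Put $X = \bigsqcup_i A_i$, with inclusions $s_i$. Let $Z = \bigcup_i \dom(h_i)$, $m = |Z|$ and $K = m^2+1$. Take $H$ and $(e_w)_{w \in W}$ from
(K3) with $\epsilon = 1/(2K^m)$. By mixing there are $y \in \de_\delta$ on $H$ and automorphisms $\tau_w$ over $M_\delta$ with
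$\tau_w x = y e_w$.

Color $\bigcup_w \tau_w(Z)$ at random with $K$ colors. For each $w$, the probability that the coloring is not injective on $\tau_w(Z)$ is at
most $\binom{m}{2}/K < 1/2$. So some coloring $\xi$ is injective on $\tau_w(Z)$ for at least half of the $w$. Hence there is
$W' \subseteq W$, of size at least $\epsilon|W|$, such that $\xi\tau_w \rstr Z$ is one and the same injection for all $w \in W'$.

By (K3), choose $w_i \in W'$ and a strong $t : D \to H$ with $t d_i = e_{w_i} s_i$. Let $a = yt$ and $h'_i = \tau_{w_i}(h_i)$. Then
$(a d_i, h'_i) = \tau_{w_i}(a_i,h_i)$. The sets $\dom(h'_i)$ receive disjoint sets of colors, so they are disjoint. This proves $(\dagger)$.

Now apply $(\dagger)$ to the disjoint union of any finite number of copies of the given pattern. By compactness there is a sequence
$\langle (a^j, (h^j_i)_{i<n}) : j<\omega \rangle$ in which all the $h^j_i$ have pairwise disjoint domains, every finite disjoint union of
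distinct terms $a^j$ lies in $\de_\delta$, and $(a^j d_i, h^j_i) \equiv_{M_\delta} (a_i,h_i)$. These conditions are type-definable over $M_\delta$
and pass to subsequences. So by Ramsey's theorem and compactness we may take the sequence indiscernible over $M_\delta$. Then
$(a^0, \bigcup_i h^0_i)$ is free at $\delta$.
\end{proof}

\begin{claim} \label{c:lower}
Let $\delta<\delta'$ be in $C$ and let $(a,h)$ be free at $\delta'$. Let $u \subseteq [\delta,\delta')$ be finite, and let $k \subseteq f$ be finite
with $\dom(k) \subseteq M_{\delta'} \setminus M_\delta$. Then $(b_u \sqcup a,\ k \cup h)$ is free at $\delta$.
\end{claim}

\begin{proof}
Fix $n<\omega$, a finite $c \subseteq Y_\delta$, and a formula $\psi$ over $c$ true of $(b_u,a,k,h)$. By compactness it suffices to find
$(b^i,a^i,k^i,h^i)$ for $i<n$, each satisfying $\psi$, such that the $2n$ sets $\dom(k^i)$, $\dom(h^i)$ are pairwise disjoint and
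$\bigsqcup_i (b^i \sqcup a^i) \in \de(c)$.

Fix $N > n(|k|+|h|)$. For finite $c'$ with $c \subseteq c' \subseteq Y$, let $(*)_{c'}$ assert the existence of:
\begin{itemize}
\item a finite $c''$ with $c' \subseteq c'' \subseteq Y$;
\item a set $u' \subseteq \kappa \setminus \gamma(c')$ of size $|u|$ with $\{b_\alpha : \alpha \in u'\} \subseteq c''$;
\item a function $k' \subseteq \Sk(c'')^2$ of size $|k|$ with $\dom(k') \cap \Sk(c') = \emptyset$;
\item pairs $(a_l,h_l)$ for $l<N$, such that $\psi(b_{u'},a_l,k',h_l)$ holds for each $l$, the $\dom(h_l)$ are pairwise disjoint, and
$\bigsqcup_l a_l \in \de(c'')$.
\end{itemize}
Here $u'$ is identified with $u$ in increasing order. If $c' \subseteq Y_\delta$ then $(*)_{c'}$ holds: take $u' = u$, $k' = k$, a large enough
$c'' \subseteq Y_{\delta'}$, and conjugates of $(a,h)$ witnessing freeness at $\delta'$. The assertion has its parameters in
$\mathfrak{N}_\delta$, since it mentions only the shapes of $u$, $a$, $k$ and $h$. By elementarity $(*)_{c'}$ holds for every $c'$.

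Apply it $n$ times, obtaining $c = c_0 \subseteq c_1 \subseteq \cdots \subseteq c_n$, where $c_{j+1}$ is the set $c''$ given by $(*)_{c_j}$. By
downward induction on $j \leq n$ we find data $b^i$, $k^i$, $(a^i_l,h^i_l)_{l<N}$, for $j \leq i < n$, such that:
\begin{enumerate}[(i)]
\item $\psi(b^i,a^i_l,k^i,h^i_l)$ always holds, and for each $i$ the sets $\dom(h^i_l)$ are pairwise disjoint;
\item the sets $\dom(k^i)$ are disjoint from each other and from $\Sk(c_j)$;
\item $\bigsqcup_{j \leq i<n} \bigl(b^i \sqcup \bigsqcup_l a^i_l\bigr) \in \de(c_j)$.
\end{enumerate}
For $j = n$ the data are empty. Suppose we have the data for $j+1$, and let $b^j = b_{u'}$, $k^j = k'$ and $(a^j_l,h^j_l)_{l<N}$ come from
$(*)_{c_j}$. The class $\de(c_{j+1})$ is mixing. So after moving the data for $j+1$ and the family $(a^j_l,h^j_l)_{l<N}$ by two automorphisms over
$c_{j+1}$, the disjoint union of $\bigsqcup_l a^j_l$ with the map in (iii) is in $\de(c_{j+1})$. These automorphisms fix $\Sk(c_{j+1})$
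pointwise, and in particular they fix $b^j$ and $k^j$. Thus (i) holds for $j$, and so does (ii), as
$\dom(k^j) \subseteq \Sk(c_{j+1}) \setminus \Sk(c_j)$. Adding $b^j$ by (S2) gives (iii).

Take the data for $j=0$. By the choice of $N$, we can pick $l_0, \dots, l_{n-1}$ in turn so that $\dom(h^i_{l_i})$ misses all the
$\dom(k^{i'})$ and all the domains picked before. Put $a^i = a^i_{l_i}$ and $h^i = h^i_{l_i}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:extend}]
(1) For $g \in \mon$ and $(a,h)$ free at $\delta$, consider the set
\[ \{ a' : (a',h') \equiv_{M_\delta} (a,h) \text{ for some } h' \subseteq g \}. \]
It is a test over $M_\delta \cup \{g\}$. Call these the \emph{$\delta$-tests for $g$}. By Claim \ref{c:closed} they form a closed family.

By induction on $\delta \in C$ we choose increasing complete types $q_\delta(x)$ over $M_\delta$. We also choose partial types over $M_\delta$ which,
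for each $g \models q_\delta$, define a class $\ee_\delta(g)$ over $M_\delta \cup \{g\}$. We require:
\begin{enumerate}[(a)]
\item if $g \models q_\delta$, then $f \rstr M_\delta \subseteq g$;
\item $\ee_\delta(g)$ is a mixing subclass of $\de_\delta$ which passes all the $\delta$-tests for $g$;
\item if $\delta<\delta'$, $g \models q_{\delta'}$, $a \in \ee_{\delta'}(g)$ and $u \subseteq [\delta,\delta')$ is finite, then
$b_u \sqcup a \in \ee_\delta(g)$.
\end{enumerate}
At stage $\delta'$, for $g$ realizing the earlier types, let $\ff(g)$ consist of those $a \in \de_{\delta'}$ which satisfy the conclusion of (c)
for all $\delta \in C \cap \delta'$ and all $u$. This is a class over $M_{\delta'} \cup \{g\}$. We seek such a $g$, containing
$f \rstr M_{\delta'}$, for which $\ff(g)$ passes all the $\delta'$-tests. Given one, we put $q_{\delta'} = \tp(g/M_{\delta'})$ and obtain
$\ee_{\delta'}(g) \subseteq \ff(g)$ from Lemma \ref{l:minimal}.

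The demands on $g$ form a partial type over $M_{\delta'}$, so it suffices to meet finitely many of them. By Claim \ref{c:closed}, applied to a
disjoint union, we may assume that they involve exactly one pair $(a,h)$ free at $\delta'$. Let $k_0$ be the finite part of $f$ which they
mention. If $\delta' = \min C$, then any $g$ containing the function $k_0 \cup h$ will do.

Otherwise, let $\delta \in C \cap \delta'$ be at least as large as all the earlier stages mentioned. Let $u$ be the set of indices in
$[\delta,\delta')$ which are mentioned, and let $k$ be the restriction of $k_0$ to $M_{\delta'} \setminus M_\delta$. By Claim \ref{c:lower},
$(b_u \sqcup a,\ k \cup h)$ is free at $\delta$. By (b) and an automorphism over $M_\delta$, there is $g \models q_\delta$ with
\[ k \cup h \subseteq g \quad \text{and} \quad b_u \sqcup a \in \ee_\delta(g). \]
By (a), $k_0 \subseteq g$. The demands concerning $\ee_\delta(g)$ follow by restricting $b_u \sqcup a$ to summands, and those concerning earlier
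stages then follow from (c). This completes the induction.

Let $g$ realize $\bigcup_\delta q_\delta$, so that $f \subseteq g$. If $g \in Y$ we are done. Otherwise, for finite $c \subseteq Y$, let $\delta(c)$ be
the least $\delta \in C$ with $c \subseteq Y_\delta$, and put
\[ \gamma(c \cup \{g\}) = \delta(c), \qquad \de(c \cup \{g\}) = \ee_{\delta(c)}(g) \,|\, (c \cup \{g\}). \]
These are nonempty mixing classes. To check (S2), let $c \subseteq c' \subseteq Y$ be finite. By (b) we have
$\de(c' \cup \{g\}) \subseteq \de(c')$, so (S2) for $c \subseteq c' \cup \{g\}$ follows from (S2) for $c \subseteq c'$. For
$c \cup \{g\} \subseteq c' \cup \{g\}$, the set $u$ in (S2) lies in $[\delta(c),\delta(c'))$, and conjugation over $c' \cup \{g\}$ fixes $b_u$.
So the conclusion follows from (c) if $\delta(c) < \delta(c')$, and is immediate if $\delta(c) = \delta(c')$.

(2) Run the same argument with $f = \emptyset$, using only pairs of the form $(a,\emptyset)$. The tests then put no condition on $g$. Choose
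$M_{\min C}$ to contain the parameters of the given type, and let $q_{\min C}$ be any completion of it.
\end{proof}

\section{Simple theories need not be below non-simple theories} \label{s:main}

By Theorem \ref{t:simple}, the Main Theorem is a special case of the following.

\begin{theorem} \label{t:main}
Suppose $T_0$ carries a host class, $\kappa$ is regular and uncountable, and $2^\kappa = \kappa^+$. Then
$\neg(T_0 \tlf^*_{\kappa^+,\kappa} \tfeq)$.
\end{theorem}

\begin{proof}
Let $T_*$ be complete and countable and interpret both theories. Take a countable model of $T_*$. Expand it by a ternary relation under which
its elements code exactly the finite partial functions on it, and then by Skolem functions. We may replace $T_*$ by the theory of this
expansion, so that Hypothesis \ref{h:main} holds. By the extension axioms of $\tfeq$, the following sentences hold in the expansion, and hence
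belong to $T_*$.
\begin{enumerate}
\item[(F1)] For every $g$ there is $z \in Q \setminus \dom(g)$ such that for all $y,y' \in O \cap \dom(g)$ we have $y \sim_z y'$ if and only if
$g(y) = g(y')$.
\item[(F2)] For every $g$ there is $y \in O \setminus \dom(g)$ such that for all $z \in Q \cap \dom(g)$ and $y' \in O \cap \dom(g)$ we have
$y \sim_z y'$ if and only if $g(z) \in O$ and $g(z) \sim_z y'$.
\end{enumerate}

Starting from Claim \ref{c:start}, build a continuous increasing chain of systems on sets $Y_\zeta$ of size $\kappa$, for $\zeta<\kappa^+$, using
Lemma \ref{l:extend} at successor steps. Each $\Sk(Y_\zeta)$ has at most $2^\kappa = \kappa^+$ partial functions and $1$-types over subsets. So we
can arrange that each partial function, and each $1$-type over a set of size $<\kappa$, is treated at some later step. Let
$M = \Sk(\bigcup_\zeta Y_\zeta)$. Then $M$ is $\kappa$-saturated, and every partial function on $M$ of size at most $\kappa$ is contained in some $g \in M$.

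The set $\{\vp(x,b_\alpha) : \alpha<\kappa\}$ is consistent by \ref{d:carry}(b) and is omitted by Claim \ref{c:omit}. So the model of $T_0$ is not
$\kappa^+$-saturated.

Let $B$ be a subset of the model of $\tfeq$ with $|B| \leq \kappa$, and let $p(x)$ be a complete $1$-type of $\tfeq$ over $B$ which is not realized
in $B$. We define $f : B \to B$. If $p$ says $x \in Q$, then $p$ gives an equivalence relation on $B \cap O$; let $f$ send each element of
$B \cap O$ to a fixed representative of its class, and let $f$ fix $B \cap Q$. If $p$ says $x \in O$, let $f$ fix $B \cap O$; for $z \in B \cap Q$,
let $f(z)$ be some $y' \in B$ with $(x \sim_z y') \in p$ if there is one, and $z$ otherwise. Choose $g \in M$ containing $f$. By quantifier
elimination, the element given by (F1) in the first case, or by (F2) in the second, realizes $p$. So the model of $\tfeq$ is $\kappa^+$-saturated.
\end{proof}

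\begin{concl} \label{c:final}
Suppose $2^\kappa = \kappa^+$ for arbitrarily large regular $\kappa$. Then $\neg(\tsp \tlf^*_\theta \tfeq)$ for every $\theta$, and $\tsp$ and $\tfeq$
are incomparable in both $\tlf^*_1$ and $\tlf^*_{\aleph_1}$. In particular, if ZFC is consistent, it does not prove that every simple theory is
below every non-simple theory in either order.
\end{concl}

\begin{proof}
Apply the Main Theorem to arbitrarily large $\kappa \geq \theta$, and use Fact \ref{f:known}(1) for the opposite direction. The hypothesis holds in
the constructible universe.
\end{proof}

\section{Some open problems} \label{s:op}

\begin{enumerate}
\item Does Conclusion \ref{c:final} hold in ZFC? Our hypothesis is needed because Lemma \ref{l:extend} requires $|Y| = \kappa$. A ZFC proof would
also show that $\tfeq$ is not maximal, which is the first case of Problem 4 of \cite[\S 10]{MS}.
\item Is $\tsp$ below $\tfeq$ in Keisler's order? The construction above does not produce regular ultrapowers.
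\item Can a supersimple theory carry a host class?
\item Is there a theory without $SOP_2$ which is above all simple theories?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{DS} M. D\v{z}amonja and S. Shelah, \emph{On $\triangleleft^*$-maximality}, Ann. Pure Appl. Logic 125 (2004), 119--158.

\bibitem{EH} P. Erd\H{o}s and A. Hajnal, \emph{On chromatic number of graphs and set-systems}, Acta Math. Acad. Sci. Hungar. 17 (1966), 61--99.

\bibitem{Ev} D. M. Evans, \emph{Trivial stable structures with non-trivial reducts}, J. London Math. Soc. 72 (2005), 351--363.

\bibitem{KP} B. Kim and A. Pillay, \emph{Simple theories}, Ann. Pure Appl. Logic 88 (1997), 149--164.

\bibitem{Ma} M. Malliaris, \emph{Independence, order, and the interaction of ultrafilters and theories}, Ann. Pure Appl. Logic 163 (2012), 1580--1595.

\bibitem{MS} M. Malliaris and S. Shelah, \emph{A new look at interpretability and saturation}, arXiv:1709.04899.

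\bibitem{MS2} M. Malliaris and S. Shelah, \emph{Some simple theories from a Boolean algebra point of view}, arXiv:2108.05314.

\bibitem{MS3} M. Malliaris and S. Shelah, \emph{New simple theories from hypergraph sequences}, arXiv:2108.05526.

\bibitem{NR} J. Ne\v{s}et\v{r}il and V. R\"odl, \emph{Partitions of vertices}, Comment. Math. Univ. Carolinae 17 (1976), 85--95.

\bibitem{Sh} S. Shelah, \emph{Toward classifying unstable theories}, Ann. Pure Appl. Logic 80 (1996), 229--255.

\bibitem{SU} S. Shelah and A. Usvyatsov, \emph{More on $SOP_1$ and $SOP_2$}, Ann. Pure Appl. Logic 155 (2008), 16--31.

\bibitem{U} D. Ulrich, \emph{Pseudosaturation and the interpretability orders}, arXiv:1811.05448.

\end{thebibliography}

\end{document}
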